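\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}

\begin{document}

\begin{center}
{\Large\bf A guaranteed trilepton rate from the\\[2mm] higgsino-singlino sector of the NMSSM}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The simplified higgsino-singlino scenario of the NMSSM predicts the trilepton rate from two masses by fixing $\lambda$ and $\tan\beta$ and omitting neutralino decays into Higgs bosons. We remove these three assumptions by means of a sum rule that is exact at tree level. Let $\cS$ be the sum of the branching ratios of the two heavier neutralinos into $Z$ bosons, weighted by their higgsino fractions. If the Standard Model Higgs boson is the only scalar produced, we prove $\cS\ge1$ for all $\tan\beta$, all $\lambda\le0.7$ and $M_{\chi^\pm_1}-M_{\chi^0_1}>\max(M_Z,1.6\,\lambda v)$. This bound is optimal, and corresponds to one quarter of the wino signal strength. We also obtain an explicit lower bound for light singlet-like scalars and pseudoscalars with arbitrary mixing, and convert both results into bounds on the LHC cross section that hold for any parton distributions.
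\end{abstract}

\section{Introduction}

Chargino-neutralino production followed by decays into $WZ+E_T^{\rm miss}$ is among the most sensitive probes of supersymmetry at the LHC. Trilepton searches now exclude masses up to 640~GeV \cite{ATLAS3l}, if the produced states are winos that always decay into $W$ and $Z$ bosons. To apply such a limit to another model, one must know how small the signal of that model can be.

In the Next-to-Minimal Supersymmetric Standard Model (NMSSM) \cite{review}, a natural spectrum consists of light higgsinos above a singlino-like lightest neutralino (LSP). Ellwanger \cite{E13} defined a simplified version of it, in which the trilepton rate depends only on $M_{\chi^\pm_1}$ and $M_{\chi^0_1}$. To this end he set $\lambda=0.6$, $\tan\beta=2$ and $\BR(\chi^0_{2,3}\to Z^{(*)}\chi^0_1)=100\%$.

These choices matter. When the parameters were varied and decays into Higgs bosons were included, no region of the mass plane remained conclusively excluded by Run~1 \cite{E16}. Later constraints rest on scans and benchmark points \cite{EH18,Domingo,Abdallah}. Closest to our work, Ellwanger and Hugonie \cite{EH18} observed that the individual branching ratios into $Z$ vary widely, while their average stays at about $50-70\%$. Dutta, Gao and Shakya \cite{DGS} had found a similar range, and smaller values in the presence of a light pseudoscalar.

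For small mixing and large mass differences, an average of $50\%$ follows from the Goldstone equivalence theorem, as shown by Jung \cite{Jung} (see also \cite{HPS}). ATLAS adopts this approximation for heavy higgsinos \cite{ATLAShad}. The argument does not control the corrections of order $\lambda^2v^2/\mu^2$ and $m_h^2/\mu^2$, which compete with each other, nor the decays into singlets. We know of no lower bound on the signal that includes these effects.

In the present paper we derive such bounds for
\begin{equation}\label{S}
\cS=\sum_{i=2,3}w_i\,\BR(\chi^0_i\to Z\chi^0_1)\,,
\end{equation}
where $w_i$ is the higgsino fraction of $\chi^0_i$. Up to mass shifts, which we bound as well, $\cS/4$ is the signal strength relative to the wino model. The main results are eqs.~\eqref{main1}, \eqref{main2} and \eqref{main3}. They restore a description in the $M_{\chi^0_1}-M_{\chi^\pm_1}$ plane for all $\tan\beta$ and the whole perturbative range of $\lambda$, with no input from dark matter.

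Section~2 contains the couplings and the sum rule. The bounds are proved in Section~3, and their scope is discussed in Section~4. Numerical values are tabulated in the Appendix.

\section{The Higgsino-Singlino Scenario for Arbitrary $\lambda$ and $\tan\beta$}

In terms of the neutral superfields $\Phi_+=(H_u^0-H_d^0)/\sqrt2$ and $\Phi_-=-(H_u^0+H_d^0)/\sqrt2$, the scale invariant superpotential and the neutralino mass matrix for decoupled gauginos are
\begin{equation}\label{M}
W=\frac\lambda2 S(\Phi_+^2-\Phi_-^2)+\frac\kappa3S^3\,,\qquad
\mathcal M=\begin{pmatrix}\mu&0&a\\0&-\mu&b\\a&b&M_S\end{pmatrix}.
\end{equation}
Here $\mu=\lambda\langle S\rangle=M_{\chi^\pm_1}>0$, $M_S=2\kappa\langle S\rangle$, $a=\lambda(v_u-v_d)/\sqrt2$ and $b=\lambda(v_u+v_d)/\sqrt2$. Hence $a^2+b^2=L^2$, where $L=\lambda v$ and $v=174$~GeV. We allow any $a,b>0$, and treat $\tan\beta=1$ as the limit $a\to0$.

The eigenvalues of $\mathcal M$ interlace $\pm\mu$. One of them, $m$, satisfies $|m|=M_{\chi^0_1}<\mu$ and can have either sign. The others are $m_\pm=\pm(\mu+\delta_\pm)$ with $\delta_\pm>0$. We label the two heavier states by $i=\pm$, write $j=-i$, and define
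\begin{equation}
G_\pm=\mu\mp m\,,\quad G=\mu-|m|\,,\quad \omega=\frac m\mu\,,\quad \epsilon=\frac L\mu\,,\quad \xi=\frac{L^2}{G^2}\,.
\end{equation}
The following assumptions apply throughout.
\begin{enumerate}
\item[(A)] The parameters are real, gauginos and sfermions are decoupled, and $H^\pm$ is too heavy to appear in the decays. We use tree-level masses, tree-level two-body widths and the narrow width approximation.
\item[(B)] $\lambda\le0.7$, $G>M_Z$ and $\xi\le0.4$. The last condition holds for $G\ge193$~GeV if $\lambda=0.7$, and for all $G>M_Z$ if $\lambda\le0.33$.
\item[(C)] No neutral Higgs boson is lighter than the splitting $|\delta_+-\delta_-|$.
\end{enumerate}

As in \cite{Cheung,Badziak}, we trade $M_S$ for the eigenvalue $m$; see also \cite{Lian} for the resulting $Z$ couplings. The characteristic polynomial is $P(z)=(z-M_S)(z^2-\mu^2)-a^2(z+\mu)-b^2(z-\mu)$. Its values at $z=\pm\mu$ and the trace give
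\begin{equation}\label{ab}
\frac{a^2}{G_+}=\delta_++\frac{\delta_+\delta_-}{2\mu}\,,\qquad
\frac{b^2}{G_-}=\delta_-+\frac{\delta_+\delta_-}{2\mu}\,,\qquad
M_S=m+\delta_+-\delta_-\,.
\end{equation}
In particular,
\begin{equation}\label{shift}
G_+\delta_++G_-\delta_-\le L^2\,.
\end{equation}
Thus (C) holds if all Higgs masses exceed $L^2/G$. By (B), $\delta_\pm\le L^2/G<M_W$. Consequently all two-body decays lead directly to the LSP, and the chargino always decays into $W\chi^0_1$.

The eigenvectors are
\begin{equation}\label{vec}
n_k=N_k\Big(\frac a{m_k-\mu},\ \frac b{m_k+\mu},\ 1\Big),\qquad k=1,+,-,\quad m_1=m\,.
\end{equation}
The singlino fractions $N_k^2=(m_k^2-\mu^2)/P'(m_k)$ are the residues of $[(z-\mathcal M)^{-1}]_{33}$, and add up to one. With $x_i=\delta_i/G_i\le\xi$ they read
\begin{equation}\label{N}
N_1^2=\frac1{(1+x_+)(1+x_-)}\,,\qquad
N_i^2=1-w_i=\frac{x_i}{1+x_i}\,\frac{2\mu+\delta_i}{2\mu+\delta_++\delta_-}\,.
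\end{equation}

The $Z\chi^0_1\chi^0_i$ coupling is proportional to $Q=n_{1+}n_{i-}+n_{1-}n_{i+}$. The coupling to a scalar field $\phi$ is $Y_\phi=n_1^T(\partial\mathcal M/\partial\phi)\,n_i$. In the $(\Phi_+,\Phi_-)$ plane, the Standard Model (SM) Higgs field $h$ points along $(a,-b)$, the other CP-even doublet field $H$ along $(b,a)$, and the CP-odd doublet field $A$ along $(a,b)$. Define
\[
U=\frac1{m-\mu}+\frac1{m_i-\mu}\,,\qquad V=\frac1{m+\mu}+\frac1{m_i+\mu}\,.
\]
Then \eqref{vec} gives
\begin{equation}\label{Y}
\begin{aligned}
vY_h&=N_1N_i\,(a^2U+b^2V)\,,&\quad (m+m_i)\,Q&=N_1N_i\,ab\,(U+V)\,,\\
vY_A&=N_1N_i\,(a^2U-b^2V)\,,& vY_H&=N_1N_i\,ab\,(U-V)\,.
\end{aligned}
\end{equation}
Since $\delta_i<G_i$, $U$ and $V$ have the same sign. Moreover, $\mathcal M$ is linear and homogeneous in the vevs, so $vY_h+\langle S\rangle Y_S=n_1^T\mathcal Mn_i=0$. With
\[
\Delta_i=|m_i-m|=G_i+\delta_i\,,\qquad \Sigma_i=|m_i+m|=G_j+\delta_i\,,
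\]
we conclude that
\begin{equation}\label{ward}
Y_S=-\epsilon\,Y_h\,,\qquad |Y_A|\le|Y_h|\,,\qquad v|Y_H|\le\Sigma_i|Q|\,.
\end{equation}
The first relation ties the decays into singlets to the decay into $h$, for any $\kappa$.

It remains to evaluate $Y_h$ and $Q$. From $P(m)=P(m_i)=0$ we have $a^2U+b^2V=m+m_i-2M_S$, and \eqref{vec} gives
\[
Q=\frac{2N_1N_i\,ab\,(mm_i-\mu^2)}{(m^2-\mu^2)(m_i^2-\mu^2)}\,.
\]
Inserting \eqref{ab} and \eqref{N}, we find for $i=\pm$
\begin{equation}\label{YQ}
v|Y_h|=|N_1N_\pm|\,(G_\pm-\delta_\pm+2\delta_\mp)\,,\qquad
\Delta_\pm|Q|=|N_\mp|\,(G_\pm\mp\omega\delta_\pm)\,.
\end{equation}
Each state thus couples to $h$ through its own singlino component, and to $Z$ through that of the \emph{other} state. This is the origin of the bounds below.

Let $\varphi(M;\Delta,\Sigma)=(1-M^2/\Delta^2)^{1/2}(1-M^2/\Sigma^2)^{3/2}$ for $M<\min(\Delta,\Sigma)$, and $\varphi=0$ otherwise. The standard widths \cite{GH} for $\chi^0_i\to\chi^0_1$ plus a $Z$ boson, or plus a CP-even or CP-odd scalar of mass $M$ and coupling $Y$, are
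\begin{equation}\label{widths}
\begin{gathered}
\Gamma_Z=\gamma_i\frac{\Delta_i^2Q^2}{v^2}\,\zeta_i\,,\qquad
\zeta_i=\varphi(M_Z;\Delta_i,\Sigma_i)\Big(1+\frac{2M_Z^2}{\Delta_i^2}\Big),\\
\Gamma_{\rm even}=\gamma_iY^2\varphi(M;\Delta_i,\Sigma_i)\,,\qquad
\Gamma_{\rm odd}=\gamma_iY^2\frac{\Delta_i^2}{\Sigma_i^2}\,\varphi(M;\Sigma_i,\Delta_i)\,,
\end{gathered}
\end{equation}
with $\gamma_i=\Delta_i\Sigma_i^3/(32\pi|m_i|^3)$. We write the total width into Higgs bosons as $\gamma_iY_h^2\zeta_ik_i$, which defines $k_i$. By \eqref{YQ}, the branching ratio into $Z$ is $\BR_i=1/(1+r_i)$ with
\begin{equation}\label{r}
r_i=N_1^2\,\frac{N_i^2}{N_j^2}\,E_i\,,\qquad E_i=R_i^2k_i\,,\qquad
R_\pm=\frac{G_\pm-\delta_\pm+2\delta_\mp}{G_\pm\mp\omega\delta_\pm}>0\,.
\end{equation}
Since $w_++w_-=1+N_1^2$,
\[
(\cS-1)(1+r_+)(1+r_-)=N_1^2-r_+r_--N_-^2r_+-N_+^2r_-\,.
\]
Together with \eqref{r} this yields the sum rule
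\begin{equation}\label{sumrule}
\cS=1+N_1^2\,(1-\cE)\,\BR_+\BR_-\,,\qquad
\cE=N_1^2E_+E_-+N_+^2E_++N_-^2E_-\,.
\end{equation}
The factor $N_i^2/N_j^2$, which makes the individual branching ratios sensitive to $\tan\beta$, has dropped out of $\cE$. In the Goldstone limit $E_\pm\to1$, and one recovers the result of \cite{Jung}.

The sum rule implies
\begin{equation}\label{SE}
\cS\ge\min\Big\{1,\ \frac2{1+\sqrt\cE}\Big\}\,.
\end{equation}
This is immediate for $\cE\le1$. For $\cE>1$, write $w_i\BR_i=1/(1+r_i')$ and $\tau^2=r'_+r'_-$, so that $\cS=1-(\tau^2-1)/[(1+r'_+)(1+r'_-)]$. Comparison with \eqref{sumrule} gives $(\tau^2-1)w_+w_-=N_1^2(\cE-1)$. As $w_+w_-=N_1^2+N_+^2N_-^2$, we have $1<\tau^2\le\cE$. Finally $(1+r'_+)(1+r'_-)\ge(1+\tau)^2$ gives $\cS\ge2/(1+\tau)$.

\section{Lower Bounds on the Trilepton Rate at the LHC}

We begin with some estimates common to both bounds on $\cS$. The replacement $(a,b,M_S)\to(b,a,-M_S)$ reverses the sign of $m$ and exchanges the labels $\pm$, leaving the rates unchanged. We may therefore take $m\ge0$, so that $G=G_+$ and $\rho\equiv G_+/G_-=(1-\omega)/(1+\omega)\le1$. By \eqref{shift} there are numbers $0<D\le\xi$ and $s,t>0$, with $s+t=1$, such that
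\begin{equation}\label{st}
x_+=Ds\,,\qquad \frac{\delta_+}{G_-}=\rho Ds\,,\qquad
\frac{\delta_-}{G_+}=\rho Dt\,,\qquad x_-=\rho^2Dt\,.
\end{equation}
In these variables
\begin{equation}\label{Rb}
\begin{aligned}
R_+&=1+\rho D\,\frac{2t-(1+\omega)s}{1-\omega Ds}\ \le\ 1+\rho D(2t-s)\,,\\
R_-&=1+\rho D\,\frac{2s-(1+\omega)\rho t}{1+\omega\rho^2Dt}\ \le\ 1+\rho D(2s-\rho t)\,.
\end{aligned}
\end{equation}
The first inequality follows from $D(2t-s)\le1$. The second holds because the denominator lies between $1$ and $1+\omega$. From \eqref{vec}, \eqref{N} and $\delta_i/(2\mu)\le x_i\le0.4$ we also have
\begin{equation}\label{Nb}
N_1^2\ge\frac1{1+\xi}\,,\qquad \frac{N_i^2}{N_1^2}\le1.4\,x_i\,,\qquad
\frac{N_i^2}{N_j^2}\le1.4\,\frac{x_i}{x_j}\,.
\end{equation}

\paragraph{Decays into $Z$ and the SM Higgs boson.}
\emph{Suppose that the only scalar produced in the decays is $h$, with $m_h=125$~GeV. Then, for every $\tan\beta$ and either sign of $m$,}
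\begin{equation}\label{main1}
\BR_++\BR_-\ \ge\ \cS\ \ge\ 1\,.
\end{equation}

By \eqref{sumrule} it suffices to show $\cE\le1$. If the decay into $h$ is closed, $k_i=0$. Otherwise $k_i=f(m_h^2/\Delta_i^2)\,g(m_h^2/\Sigma_i^2)$, with the decreasing functions
\[
f(u)=\frac1{1+2cu}\Big(\frac{1-u}{1-cu}\Big)^{1/2},\qquad
g(u)=\Big(\frac{1-u}{1-cu}\Big)^{3/2},
\]
where $c=M_Z^2/m_h^2$ lies between $0.53$ and $0.533$. We use
\[
\ln\frac{1-cu}{1-u}\ge(1-c)u+\frac{1-c^2}2u^2\,,\qquad \ln(1+2cu)\ge\frac{2cu}{1+cu}\,.
\]
They give $g(u)\le e^{-0.7u}$ and, for $u\le0.42$,
\[
-\ln f(u)\ge u\Big[0.233+0.178\,u+\frac{1.06}{1+0.53\,u}\Big]\ge1.17\,u\,,
\]
since the bracket decreases on this interval. By (B), $m_h^2\ge1.05L^2$ and $1.05L^2/\Delta_i^2\le0.42$. Hence
\begin{equation}\label{kb}
k_i\le\exp\Big(-1.2\,\frac{L^2}{\Delta_i^2}-0.7\,\frac{L^2}{\Sigma_i^2}\Big).
\end{equation}

Consider first the product $E_+E_-$. Inserting \eqref{st} into \eqref{kb}, and using $(1+z)^{-2}\ge1-2z$ and $D\le0.4$, gives
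\[
-\ln(k_+k_-)\ge\xi\big[1.9(1+\rho^2)-0.8s(1.2+0.7\rho^3)-0.8t(0.7\rho+1.2\rho^4)\big].
\]
From \eqref{Rb}, $\ln(R_+R_-)\le\rho\xi\,[s+(2-\rho)t]$. Therefore $\ln(E_+E_-)\le\xi\,(sp_1+tp_2)$, where
\begin{align*}
p_1&=-0.94+2\rho-1.9\rho^2+0.56\rho^3\,,\\
p_2&=-1.9+4.56\rho-3.9\rho^2+0.96\rho^4\,.
\end{align*}
On $[0,1]$, $p_1$ is largest at $\rho=5/6$, where it is below $-0.268$. The polynomial $p_2$ is increasing, with $p_2(1)=-0.28$. Since $\xi\le0.4$,
\begin{equation}\label{gain}
1-E_+E_-\ge1-e^{-0.26\,\xi}\ge0.246\,\xi\,.
\end{equation}

In particular, at most one $E_i$ exceeds 1. If neither does, $\cE\le1$ because $\sum_kN_k^2=1$. Suppose then that $E_i>1$, and put $\theta=s$ for $i=+$ and $\theta=\rho t$ for $i=-$. In both cases \eqref{Rb} and \eqref{st} give
\[
R_i\le1+\rho D(2-3\theta)\,,\qquad \delta_i/G_+\le\xi\theta\,,\qquad\delta_i/G_-\le\xi\theta\,.
\]
As $k_i\le1$, we must have $2-3\theta>0$. Both $1.2+0.7\rho^2$ and $0.7+1.2\rho^2$ exceed $1.8\rho$, so \eqref{kb} yields
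\[
0<\ln E_i\le\rho\xi\,\big[2(2-3\theta)-1.8(1-0.8\theta)\big]\le0.88\,y\,,\qquad
y=1-\frac{4.56}{2.2}\,\theta\,.
\]
Here $0<y\le1$, and convexity gives $E_i-1\le(e^{0.88}-1)y\le1.411\,y$. With \eqref{Nb} and $\theta y\le2.2/(4\cdot4.56)$ we obtain
\begin{equation}\label{loss}
\frac{N_i^2}{N_1^2}\,(E_i-1)\le1.4\cdot1.411\,\xi\,\theta y\le0.239\,\xi\,.
\end{equation}
Eqs.~\eqref{gain} and \eqref{loss} give $\cE-1\le N_1^2\,\xi\,(0.239-0.246)<0$, which proves \eqref{main1}.

The constant 1 is optimal for every allowed $\lambda$, $\mu$ and $m$ with $G>m_h$. Indeed, for $\tan\beta\to1$ we have $N_+\to0$, and \eqref{r} gives $\BR_+\to1$, $\BR_-\to0$ and $\cS\to1$. An upper limit on $\lambda$ is also necessary. For $m=0$ and large $\mu$,
\begin{equation}\label{asym}
\cE=1+\frac{2L^2-4m_h^2}{\mu^2}+O(\mu^{-4})\,,
\end{equation}
so $\cS\ge1$ fails for $\lambda>\sqrt2\,m_h/v\approx1.02$.

\paragraph{Decays into light singlet-like Higgs bosons.}
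In the NMSSM a light singlino is typically accompanied by light singlet-like scalars \cite{E16}. We now let the neutral Higgs masses and mixings be arbitrary, subject to (C). Let $O_{lh}$, $O_{lH}$ and $O_{lS}$ be the components of the CP-even mass eigenstate $l$. The Higgs sector enters the bound through two numbers only:
\begin{itemize}
\item $C\ge0$ is a lower bound on $|O_{lh}-\epsilon O_{lS}|$ for the state at 125~GeV. One can take $C=1$ if this state is unmixed, and $C=0$ is always allowed.
\item $\eta^2$ is an upper bound on the total $H$ fraction of the kinematically accessible CP-even states, and also on the total $A$ fraction of the accessible CP-odd states.
\end{itemize}
With $\Delta_i=G_i+\delta$ and $\Sigma_i=G_j+\delta$, and maxima taken over $0\le\delta\le L^2/G_i$, define
\begin{align}
K_i&=\max_\delta\ \frac{1+\epsilon^2-C^2\,[1-\varphi(m_h;\Delta_i,\Sigma_i)]+(\epsilon+\eta)^2\Delta_i^2/\Sigma_i^2}{\zeta_i}\,,\label{K}\\
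d&=\eta\,\max_{i,\delta}\frac{\Sigma_i}{\Delta_i\sqrt{\zeta_i}}\,,\label{d}\\
\Lambda^2&=\Big(1+\frac\xi2\Big)^4\max\Big\{K_+K_-\,,\ \frac{K_+K_-+\xi\max(K_+,K_-)}{1+\xi}\Big\}\,.\label{Lam}
\end{align}
\emph{Then}
\begin{equation}\label{main2}
\cS\ \ge\ \frac1{1+d+d^2}\,\min\Big\{1,\ \frac2{1+\Lambda}\Big\}\,.
\end{equation}
The right-hand side is independent of $\tan\beta$, of the sign of $m$ and of the singlet masses. It does not increase with $L$ at fixed $C$ and $\eta$, so its value at a given $\lambda$ is also a bound for all smaller $\lambda$.

To prove \eqref{main2}, note that by \eqref{ward} the CP-even state $l$ has the coupling $c_lY_h+O_{lH}Y_H$, with $c_l=O_{lh}-\epsilon O_{lS}$. Orthogonality gives $\sum_lc_l^2=1+\epsilon^2$. All phase space factors $\varphi_l$ are at most 1, hence
\[
\sum_l\varphi_lc_l^2\le1+\epsilon^2-C^2\,[1-\varphi(m_h;\Delta_i,\Sigma_i)]\,.
\]
By \eqref{ward} and the triangle inequality, the squared couplings of the accessible CP-odd states add up to at most $(\epsilon+\eta)^2Y_h^2$. Applying the triangle inequality to the terms with $Y_H$ as well, we get
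\[
\sqrt{r_i}\le\sqrt{\bar r_i}+d\,,
\]
where $\bar r_i$ is given by \eqref{r} with $k_i$ replaced by $K_i$. Since $2\sqrt{\bar r_i}\le1+\bar r_i$, this implies $1+r_i\le(1+\bar r_i)(1+d+d^2)$. The derivation of \eqref{SE} was purely algebraic and applies to the $\bar r_i$. It remains to show that $\cE\le\Lambda^2$ for $E_i=R_i^2K_i$.

This follows from $N_1^2\ge1/(1+\xi)$ and the two inequalities
\begin{equation}\label{two}
R_+R_-\le\Big(1+\frac D2\Big)^2\,,\qquad
\sum_{i=\pm}N_i^2\,\big[R_i^2-(1+D)^2\big]\le0\,,
\end{equation}
which give $\cE\le(1+\xi/2)^4\,[N_1^2K_+K_-+(1-N_1^2)\max(K_+,K_-)]$. The first inequality holds because $R_++R_-\le2+D$ by \eqref{Rb}. The second is trivial unless one of the $R_i$ exceeds $1+D$; note that $R_i\le1+2D$.

If $R_+>1+D$, then $\rho(2-3s)>1$. Hence $s<1/3$ and $\rho t>t/(2-3s)>2s$, so that $R_-\le1$. Moreover, $R_+-1-D\le D(2\rho t-1)\le D\rho^2t^2$. By \eqref{Nb}, the sum in \eqref{two} is at most
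\[
N_-^2D\,\big[1.4\,st\,(2+3D)-(2+D)\big]<0\,.
\]
If $R_->1+D$, then $s>(1+\rho^2)/(2\rho+\rho^2)\ge2/3$. Hence $R_+\le1$ and $N_-^2\le0.7N_+^2$, and the sum is at most
\[
N_+^2D\,\big[0.7\,(2+3D)-(2+D)\big]<0\,.
\]
This completes the proof of \eqref{main2}.

Values of the bound are given in Table~\ref{tab} in the Appendix. For $m=0$, $C=1$, $\eta=0$ and $\lambda>\sqrt{2/3}\,m_h/v\approx0.59$, its expansion at large $\mu$ is
\[
\cS\ge1-\frac{3L^2-2m_h^2}{2\mu^2}+O(\mu^{-4})\,.
\]
To this order it cannot be improved without information on the singlet masses. Unmixed singlets of negligible mass add $4\epsilon^2$ to \eqref{asym}, and \eqref{sumrule} then gives equality for $\tan\beta\to\infty$, where $\BR_\pm\to1/2$.

\paragraph{The cross section.}
Let $\sigma_{\widetilde W}(M)$ be the chargino-neutralino cross section for pure winos of mass $M$, and let $\sigma_{WZ}=\sum_i\sigma(pp\to\chi^\pm_1\chi^0_i)\,\BR_i$. \emph{For production through a virtual $W$ boson,}
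\begin{equation}\label{main3}
\sigma_{WZ}\ \ge\ \frac\cS4\Big(1-\frac{\xi\epsilon^2}2\Big)\,
\sigma_{\widetilde W}\Big(\mu+\frac{L^2}{2G}\Big)\,.
\end{equation}

Up to a sign, the $W\chi^\pm_1\chi^0_i$ vertex of \cite{E13} is $\frac12g_2\gamma^\mu(n_{i+}+n_{i-}\gamma_5)$, compared with $g_2\gamma^\mu$ for winos. Integrating over the angles of the pair at fixed invariant mass $\sqrt{\hat s}$ gives
\begin{gather*}
\sigma(pp\to\chi^\pm_1\chi^0_i)=\frac14\int_{(\mu+|m_i|)^2}\!d\hat s\;\mathcal L(\hat s)\,
\big[n_{i+}^2F(\mu,m_i)+n_{i-}^2F(\mu,-m_i)\big]\,,\\
F(\mu,M)=\Big(1-\frac{(\mu-M)^2}{\hat s}\Big)^{3/2}\Big(1-\frac{(\mu+M)^2}{\hat s}\Big)^{1/2}\Big(1+\frac{(\mu+M)^2}{2\hat s}\Big)\,.
\end{gather*}
The function $\mathcal L\ge0$ contains the $W$ propagator, the parton distributions and the QCD corrections for massless quarks. The same function gives $\sigma_{\widetilde W}(M)=\int_{4M^2}d\hat s\,\mathcal L\,F(M,M)$, which decreases with $M$.

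For $i=+$ we drop the second, non-negative term and obtain
\[
\sigma(pp\to\chi^\pm_1\chi^0_+)\ge\frac{n_{++}^2}4\Big(1-\frac{\delta_+^2}{4\mu^2}\Big)^{3/2}\sigma_{\widetilde W}\Big(\mu+\frac{\delta_+}2\Big)\,.
\]
By \eqref{ab}, $\delta_+\le a^2/G$. Hence $\delta_+^2/(4\mu^2)\le\xi\epsilon^2/4$ and, from \eqref{vec},
\[
\frac{n_{+-}^2}{n_{++}^2}\le\frac{a^2b^2}{4\mu^2G^2}\le\frac{\xi\epsilon^2}{16}\,.
\]
The factor multiplying $\sigma_{\widetilde W}/4$ is thus at least $w_+(1-7\xi\epsilon^2/16)$. The same argument applies to $i=-$, and summing gives \eqref{main3}.

For $G\ge400$~GeV the mass shift in \eqref{main3} is below 19~GeV, and $\xi\epsilon^2/2<0.5\%$. In the limit $\tan\beta\to1$ that saturates \eqref{main1}, one has exactly $\sigma_{WZ}=\sigma_{\widetilde W}(\mu)/4$.

\section{Conclusions and outlook}

The chargino and LSP masses guarantee a minimal trilepton rate in the higgsino-singlino scenario, without fixing $\lambda$ or $\tan\beta$ and without omitting decays into Higgs bosons. If only the SM Higgs boson competes with the $Z$, then $\cS\ge1$ throughout the range (B). The average branching ratio of $50\%$, known as a limiting value \cite{Jung} and from scans \cite{EH18,DGS}, is then a true lower bound. It remains one after weighting with the higgsino fractions, which reduce the production rates. In contrast, the assumption of \cite{E13} corresponds to $\cS=1+N_1^2$, which is too large by a factor approaching 2 for heavy higgsinos.

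Light singlets can lower $\cS$ only by a limited amount. For $M_{\chi^\pm_1}=400$~GeV, a massless LSP and no admixture of the second doublet, we find $\cS\ge0.85$ for all $\lambda\le0.7$ and any singlet-doublet mixing.

The proof of \eqref{main1} did not use the singlet scalar. It therefore applies to any real singlet-doublet model with the mass matrix \eqref{M}. This includes the higgsino-bino sector of the MSSM with decoupled winos and heavy Higgs bosons. There $L=M_Z\sin\theta_W$, and the bound holds for all $G>M_Z$.

We have not derived a new exclusion contour. Eq.~\eqref{main3} bounds the rate before cuts. Where it exceeds a published limit on $\sigma\times\BR$ for $WZ+E_T^{\rm miss}$, the mass point is excluded for all $\lambda$ and $\tan\beta$ at once, provided the acceptance is not smaller than in the simplified model. This proviso also underlies the reinterpretation in \cite{EH18}, and checking it requires a simulation.

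Our results do not cover compressed spectra, CP-violating phases, mixing with gauginos, or three-body and loop-induced decays. The first restriction cannot simply be dropped, since decays into singlets can dominate below the $Z$ threshold \cite{EH18}. An extension of the sum rule \eqref{sumrule} to a light bino would be the most useful next step.

\section*{Appendix}

Table~\ref{tab} lists values of the bound \eqref{main2} for $m_h=125$~GeV and $M_Z=91.19$~GeV. The two functions $\varphi$, the factor $1+2M_Z^2/\Delta_i^2$ and the ratio $\Delta_i/\Sigma_i$ in \eqref{K} and \eqref{d} are monotonic in $\delta$. We evaluated each at its least favourable endpoint, which can only weaken the bound, and rounded the results down.

For example, take $\mu=400$~GeV, $m=0$, $\lambda=0.7$, $C=1$ and $\eta=0$. Then $\xi=\epsilon^2\approx0.0927$, $\varphi(m_h;\Delta_i,\Sigma_i)\le0.844$ and $\zeta_i\ge0.976$. Hence $K_\pm\le1.055$, $\Lambda\le1.156$ and $\cS\ge0.92$.

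\begin{table}[!h]
\centering
\begin{tabular}{|ccc|ccccc|}
\hline
\multicolumn{3}{|r|}{$M_{\chi^\pm_1}$ [GeV]} & 300 & 400 & 600 & 400 & 600\\
\multicolumn{3}{|r|}{$M_{\chi^0_1}$ [GeV]} & 0 & 0 & 0 & 100 & 100\\
\hline\hline
$\lambda\le$ & $C$ & $\eta$ & \multicolumn{5}{c|}{lower bound on $\cS$}\\
\hline
0.4 & 1 & 0 & 1 & 1 & 1 & 1 & 1\\
0.7 & 1 & 0 & 0.84 & 0.92 & 0.97 & 0.87 & 0.96\\
0.7 & 0 & 0 & 0.75 & 0.85 & 0.93 & 0.79 & 0.92\\
0.7 & 0 & 0.1 & 0.64 & 0.74 & 0.82 & 0.63 & 0.77\\
\hline
\end{tabular}
\caption{Lower bounds on $\cS$, valid for all $\tan\beta$, both signs of $m$, and all singlet-like scalar and pseudoscalar masses satisfying (C).}
\label{tab}
\end{table}

\end{document}
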